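# A short proof of sub-additivity for contact spectral invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant proved that the spectral invariants of contact isotopies, defined from the symplectic cohomology of a semipositive filling, are sub-additive for the pair-of-pants product. We give a shorter proof in the same generality. It uses one explicit 1-form on the pair of pants and one translation. It needs no gauge theory of flat connections and no conjugation invariance.

## 1. Introduction

Let $(W,\omega)$ be connected, semipositive and convex at infinity, with ideal boundary $Y$ and contact form $\alpha$. Let $G$ be the universal cover of $\mathrm{Cont}_0(Y)$, and let $R_\sigma\in G$ be the time-$\sigma$ Reeb flow.

Each $g\in G$ determines a subspace $I(g)\subset \mathrm{SH}(W)$, the image of the Floer cohomology of any Hamiltonian isotopy extending $g$. The spectral invariants introduced in [C1, DUZ1] are, in the conventions of [C2],
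$$c(\zeta;\varphi)=\inf\{\sigma:\zeta\in I(\varphi^{-1}R_\sigma)\}\in[-\infty,\infty).$$
A class is *eternal* if it lies in the image of $\lim \mathrm{HF}\to\mathrm{SH}(W)$.

We reprove the main theorem of [C2] and its structural results on eternal classes.

**Theorem A** ([C2, Theorem 4]). *For all $\varphi,\psi\in G$ and $\zeta_0,\zeta_1\in\mathrm{SH}(W)$,*
$$c(\zeta_0\zeta_1;\varphi\psi)\le c(\zeta_0;\varphi)+c(\zeta_1;\psi).$$

**Corollary B** ([C2, Theorems 1 and 2, §1.4.2]).

1. *The eternal classes form an ideal.*
2. *If $g$ is represented by a negative path, then $1\in I(g)$ if and only if $1$ is eternal.*
3. *If $1$ is not eternal, then $\gamma(\varphi)=c(1;\varphi)+c(1;\varphi^{-1})$ is non-negative and sub-additive.*

The criteria in [C2] for existence and non-existence of eternal classes are separate results and are not treated here.

### Previous proofs

Djordjević, Uljarević and Zhang [DUZ1] first proved a triangle inequality, for Liouville fillings, with an error term measured by the oscillation of the contact Hamiltonians. There is no error for strict contact Hamiltonians; see [UZ, §2]. Their theory is extended to weakly⁺ monotone fillings in [DUZ2].

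To my knowledge, Cant's is the only proof of Theorem A in the stated generality. The equivariant analogue in [CKZ] follows the same argument.

There are two difficulties. First, the usual form of the product puts $\zeta_0\zeta_1$ in $I(\varphi^{-1}R_{\sigma_0}\psi^{-1}R_{\sigma_1})$, where the factors are in the wrong order. Second, a product built from general contact Hamiltonians must be identified with the product on $\mathrm{SH}(W)$, and the permitted Floer data do not form a convex set. Cant overcomes these with:

- monodromy representations and gauge transformations of flat Hamiltonian connections [C2, §3.1];
- auxiliary maps from flat connections on cylinders, and a long argument that they act trivially on $\mathrm{SH}(W)$ [C2, §§3.3.1–3.3.3];
- the resulting identity $I(gg')=I(g'g)$ [C2, §3.3.4];
- a structure theorem for flat connections on the pair of pants, used to prove independence of choices and compatibility with continuation [C2, §§3.4.1–3.4.3].

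### What is new

We replace all four steps by a direct proof of one statement. Call $g\in G$ *non-degenerate* if its lift to the symplectization has no fixed point, that is, if it has no discriminant point.

**Theorem C (insertion).** *Let $a,b,g\in G$, with $g$, $ab$ and $agb$ non-degenerate. Then*
$$I(g)\cdot I(ab)\subset I(agb).$$

Inserting $\varphi^{-1}R_{\sigma_0}$ into the middle of $\psi^{-1}R_{\sigma_1}$ gives exactly $(\varphi\psi)^{-1}R_{\sigma_0+\sigma_1}$, so nothing has to be reordered. Our Floer datum, formula (5), is *linear* in the contact Hamiltonian. A linear homotopy therefore compares it with the classical product.

Theorem C could also be deduced from Cant's lemmas. The contribution is the direct proof in §4. Concatenating Hamiltonians on a pair of pants is an old idea [AS, DUZ1], as is placing them on disjoint strips [KS]. Moving a continuation map across a pair of pants is also standard.

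From [C2] we take only definitions. The outside inputs are the classical product on $\mathrm{SH}(W)$, Sard's theorem, the monotonicity lemma, and the standard deformation and gluing theorems of Floer theory. The a priori estimates needed to apply the latter on the non-compact manifold $W$ are proved here.

## 2. Definitions

We recall the setting of [C1, CHK] and [C2, §2].

Outside a compact set, $W$ is $(Y\times[r_0,\infty),d(r\alpha))$. Extend $r$ to a positive smooth function on $W$. "At infinity" means outside a compact subset of $W$, uniformly in all parameters. Our sign convention is $\omega(\cdot,X_H)=dH$. Fix a generic $\omega$-tame almost complex structure $J$ that is invariant at infinity under dilations of $r$. Coefficients are in the Novikov field over $\mathbb Z/2$, with variable $\tau$.

A Hamiltonian $H_t$ has *slope* $h_t\in C^\infty(Y)$ if $H_t-rh_t$ is locally constant at infinity. The ideal restriction of its flow is the contact isotopy generated by $h$. As in [C2], all isotopies are reparametrized by a fixed cut-off whose derivative is positive exactly for $1/3<t<2/3$. Thus Hamiltonians are 1-periodic, and every slope compactly supported in this time interval occurs.

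Call $h$ *non-degenerate* if the element of $G$ it generates is. In that case a generic $H$ equal to $rh$ at infinity has a Floer complex, with finite-dimensional cohomology $\mathrm{HF}(H)$. We call such an $H$ *regular*.

Let $H_{s,t}$ be a family of Hamiltonians, independent of $s$ for $s\gg0$ and for $s\ll0$, with flows $t\mapsto\xi_{s,t}$. The path $s\mapsto \xi_{s,t}$ has Hamiltonian $F_{s,t}$, where
$$F_{s,t}\circ\xi_{s,t}=\int_0^t(\partial_sH_{s,t'})\circ\xi_{s,t'}\,dt'. \tag{1}$$
The family is a *continuation datum* from $H_{+\infty}$ to $H_{-\infty}$ if $F_{s,1}$ has non-positive slope. By (1), this holds for *monotone* families, those whose slopes are non-increasing in $s$.

Floer cohomology is a functor on the category of Hamiltonians and homotopy classes of continuation data. It is extended to non-regular Hamiltonians by a limit. Its colimit is $\mathrm{SH}=\mathrm{SH}(W)$, with structure maps $\iota:\mathrm{HF}(H)\to\mathrm{SH}$.

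Linear interpolation shows that the image of $\iota$ depends only on the slope of $H$ and increases with it. A homotopy of contact isotopies with fixed endpoints gives continuation data in both directions. So the image depends only on the element $g\in G$ generated by the slope. This image is $I(g)$.

The contact Hamiltonian of $\varphi_t^{-1}R_{\sigma t}$ is that of $\varphi_t^{-1}$ plus $\sigma$ times a fixed positive function. Hence the spaces $I(\varphi^{-1}R_\sigma)$ increase with $\sigma$ and exhaust $\mathrm{SH}$.

## 3. Standard Floer operations

Let $\Sigma$ be a cylinder or a pair of pants. Its ends have holomorphic coordinates $s+it$, with $s\to+\infty$ at the inputs and $s\to-\infty$ at the single output.

A *datum* is a 1-form $K$ on $\Sigma$ with values in $C^\infty(W)$ such that:

- far out on each end, $K=H_t\,dt$ for a regular $H$;
- at infinity, $K=r\kappa$ for a 1-form $\kappa$ with values in $C^\infty(Y)$, called the *slope* of $K$.

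Write $K=F\,ds+H\,dt$ in any oriented local coordinates, conformal or not. Its *curvature* is the 2-form
$$\Omega_K=\big(\partial_sH-\partial_tF+\omega(X_F,X_H)\big)\,ds\wedge dt. \tag{2}$$
Call $K$ *admissible* if $\Omega_K\le0$ at infinity. This is a condition on $\kappa$ alone, and it is local on $\Sigma$. In particular, **a slope of the form $k\,dt$ is admissible exactly when $\partial_sk\le0$.**

Consider solutions $u:\Sigma\to W$ of Floer's equation $(du-X_K)^{0,1}=0$, with energy
$$E(u)=\int\omega(\partial_su-X_F,\partial_tu-X_H)\,ds\wedge dt .$$

**Lemma 1.** *Solutions with $E(u)\le E_0$ lie in a compact subset of $W$ depending only on $E_0$ and $K$. The subset can be chosen uniformly over compact families of data with fixed ends, and over glued data with arbitrarily long necks.*

The proof is in §6. Expanding the energy integrand gives
$$E(u)=\int u^*\omega-\int d(K(u))+\int\Omega_K(u).$$
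By Stokes' theorem, the middle term depends only on the asymptotic orbits, of which there are finitely many. For admissible $K$, the curvature is bounded above and vanishes outside a compact part of $\Sigma$. Hence, with the same uniformity,
$$E(u)\le\int u^*\omega+\mathrm{const}. \tag{3}$$

By (3) and Lemma 1, solutions of bounded symplectic area have bounded energy and stay in a compact set. The transversality, compactness and gluing theory for closed semipositive manifolds therefore applies [HS; PSS; MS, Chapter 12]. It gives the following.

Perturb an admissible $K$ generically over a compact part of $\Sigma$, by a term decaying rapidly in $W$; this affects neither estimate. Counting rigid solutions with weights $\tau^{\int u^*\omega}$ defines a map $\Phi_K$ from the tensor product of the input Floer cohomologies to the output Floer cohomology. It satisfies:

- **(Deformation)** $\Phi_K$ is constant along smooth paths of admissible data with fixed ends.
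- **(Gluing)** Gluing an output to an input along a long neck composes the maps.

Once regular Hamiltonians of the correct slopes are fixed at the ends, any $\kappa$ extends to a datum $K$ by a partition of unity. The extensions form a convex set, so we may write $\Phi(\kappa)$ for $\Phi_K$.

### Continuation maps

**Lemma 2.** *Let $k_{s,t}$ be a monotone family of slopes with non-degenerate ends. Then $\iota\circ\Phi(k\,dt)=\iota$.*

*Proof.* We need only compare two conventions for continuation maps. Choose $H_{s,t}$ with the given regular ends and equal to $rk_{s,t}$ at infinity. Define $F$ by (1).

The continuation map of [C2] is by definition $\Phi_{K_1}$, where
$$K_\lambda=\lambda\rho(t)F\,ds+H\,dt,\qquad 0\le\lambda\le1.$$
Here $\rho$ is a non-increasing cut-off, equal to $1$ on $[0,2/3]$ and vanishing to infinite order at $t=1$.

Differentiating (1) in $t$ gives $\partial_tF-\omega(X_F,X_H)=\partial_sH$. Since $\rho=1$ on the support of $H$, formula (2) becomes
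$$\Omega_{K_\lambda}=\big((1-\lambda)\,\partial_sH-\lambda\rho'F\big)\,ds\wedge dt.$$
At infinity, $\partial_sH$, $\rho'$ and $F$ are all non-positive, so every $K_\lambda$ is admissible. Thus $\Phi(k\,dt)=\Phi_{K_0}=\Phi_{K_1}$ is a continuation map, and these commute with $\iota$. ∎

### The product

Call a slope *radial* if it does not depend on the point of $Y$. A radial slope on the pair of pants is an ordinary real 1-form $\beta$. It is admissible when $d\beta\le0$, which is a convex condition. The classical pair-of-pants product [Se, R1, R2] is given by
$$\iota(x)\cdot\iota(y)=\iota\big(\Phi(\beta)(x\otimes y)\big), \tag{4}$$
for any such $\beta$ and any choice of cylindrical ends.

This is also the product of [C2]. The definition there allows any representatives and any flat connection, and choosing them radial gives (4). Compare the remark ending [C2, §3.4.3].

## 4. Proof of the insertion theorem

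### Step 1. Splitting time

Let $T=(\tfrac49,\tfrac59)$. Call a slope $k$, possibly depending on $s$, *split* if it vanishes for $t$ outside a compact subset of $(\tfrac39,\tfrac69)\setminus\partial T$. Write
$$k=k'+k'',$$
where $k'$ is the part with $t\in T$ and $k''$ is the rest. Both parts are smooth.

Choose a split slope $h$ that generates $b$ during $(\tfrac39,\tfrac49)$, then $g$ during $T$, then $a$ during $(\tfrac59,\tfrac69)$. Then
$$h'\text{ generates }g,\qquad h''\text{ generates }ab,\qquad h\text{ generates }agb.$$

Choose a split radial slope $m=m(t)$ with $m\ge h$. The periods of Reeb orbits form a null set (Lemma 3 below, with $\varphi=\mathrm{id}$). So, after increasing $m'$ and $m''$ slightly, we may assume that $m',m'',m$ are non-degenerate.

Fix regular Hamiltonians with the six slopes $h',h'',h,m',m'',m$, and denote their Floer cohomologies by $\mathrm{HF}(h')$, and so on.

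### Step 2. A 1-form on the pair of pants

Identify the cylinder with $\mathbb C\setminus\{0\}$ by $z=e^{-2\pi(s+it)}$. The region $t\in T$ becomes an open convex sector $S$ around the negative real axis. We push this sector into itself.

Let $\chi\ge0$ be a compactly supported function on $\mathbb C$, equal to $1$ on $|z|\le2$. Let $f$ be the time-one map of the vector field $-\chi\,\partial/\partial(\mathrm{Re}\,z)$. Then:

- $f$ is an orientation-preserving diffeomorphism, equal to the identity near $\infty$;
- $f(z)=z-1$ for $|z|\le1$;
- $f(S)\subset S$, because points only move horizontally to the left.

Let $P=\mathbb C\setminus\{-1,0\}$, with inputs at $-1$ and $0$ and output at $\infty$. Use the coordinates $(s,t)$ above near $0$ and $\infty$, and $z=-1+e^{-2\pi(s+it)}$ near $-1$. For a split family $k_{s,t}$, define
$$\boxed{\ \kappa(k)=f_*(k'\,dt)+k''\,dt.\ } \tag{5}$$

The first summand is supported in $f(S)\subset S$ and vanishes near $0=f(1)$. The second vanishes on $S$, and so near $-1$. Thus $\kappa(k)$ is smooth on $P$, its two summands have disjoint supports, and
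$$\kappa(k)=k'\,dt\ \text{ near }-1,\qquad \kappa(k)=k''\,dt\ \text{ near }0,\qquad \kappa(k)=k\,dt\ \text{ near }\infty. \tag{6}$$

Near each point of $P$, the form $\kappa(k)$ equals $k'\,dt$ or $k''\,dt$ in suitable oriented coordinates. Therefore
$$\partial_sk\le0\quad\Longrightarrow\quad\kappa(k)\text{ is admissible}. \tag{7}$$
In particular, $\kappa(h)$ defines a map
$$\Phi(\kappa(h)):\mathrm{HF}(h')\otimes\mathrm{HF}(h'')\to\mathrm{HF}(h).$$
Also, $\kappa(m)$ is an ordinary closed 1-form, so it computes the product (4).

### Step 3. Translation

Let $\theta$ be a non-decreasing cut-off with $\theta(s)=0$ for $s\le0$ and $\theta(s)=1$ for $s\ge1$. Put
$$k_{s,t}=\theta(s)h_t+(1-\theta(s))m(t),\qquad k^\ell_{s,t}=k_{s-\ell,t}\quad(\ell\in\mathbb R).$$
Since $h\le m$, we have $\partial_sk^\ell\le0$. By (6) and (7), each $\kappa(k^\ell)$ is admissible, with inputs $h',h''$ and output $m$. By (Deformation), $\Phi(\kappa(k^\ell))$ does not depend on $\ell$. We compute it at the two extremes.

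*For $\ell\ll0$*, the form $\kappa(k^\ell)$ equals $\kappa(h)$ on the large disc $|z|\le e^{-2\pi(\ell+1)}$ and equals $k^\ell dt$ outside it. So it is $\kappa(h)$ with the cylinder $k\,dt$ glued to its output.

*For $\ell\gg0$*, it equals $\kappa(m)$ outside the small discs of radius $e^{-2\pi\ell}$ about $-1$ and $0$. On those discs it equals $(k^\ell)'dt$ and $(k^\ell)''dt$. So it is $\kappa(m)$ with the cylinders $k'dt$ and $k''dt$ glued to its inputs.

By (Gluing),
$$\Phi(k\,dt)\circ\Phi(\kappa(h))=\Phi(\kappa(m))\circ\big(\Phi(k'dt)\otimes\Phi(k''dt)\big).$$
Apply $\iota$, and use Lemma 2 and (4). For all $x\in\mathrm{HF}(h')$ and $y\in\mathrm{HF}(h'')$ we obtain
$$\iota\big(\Phi(\kappa(h))(x\otimes y)\big)=\iota(x)\cdot\iota(y).$$
The left side lies in $I(agb)$, while $\iota(x)$ and $\iota(y)$ range over $I(g)$ and $I(ab)$. This proves Theorem C. ∎

## 5. Proofs of Theorem A and Corollary B

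The next fact is well known (compare [AM]). We include its proof.

**Lemma 3.** *For each $\varphi\in G$, the element $\varphi^{-1}R_\sigma$ is non-degenerate for almost every $\sigma$.*

*Proof.* Degeneracy means that some $y\in Y$ satisfies $\varphi(y)=R_\sigma(y)$ and $(\varphi^*\alpha)_y=\alpha_y$. Near one solution $(y_0,\sigma_0)$, take Darboux coordinates $(x,z)$ with $\alpha=dz+\eta_x(dx)$, and write $R_{-\sigma_0}\varphi=(X,Z)$. At a nearby solution $(y,\sigma)$,
$$X=x,\qquad Z-z=\sigma-\sigma_0,\qquad dZ+\eta_x(dX)=dz+\eta_x(dx).$$
So $\sigma-\sigma_0$ is a critical value of the function $Z-z+\eta_x(X-x)$. Countably many such neighbourhoods cover all solutions, and Sard's theorem applies. ∎

**Proof of Theorem A.** Take real numbers $\sigma_0>c(\zeta_0;\varphi)$ and $\sigma_1>c(\zeta_1;\psi)$, and put
$$g=\varphi^{-1}R_{\sigma_0},\qquad a=\psi^{-1},\qquad b=R_{\sigma_1}.$$
Then $\zeta_0\in I(g)$, $\zeta_1\in I(ab)$, and $agb=(\varphi\psi)^{-1}R_{\sigma_0+\sigma_1}$.

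By Lemma 3, Theorem C applies for almost every such pair $(\sigma_0,\sigma_1)$. It gives $c(\zeta_0\zeta_1;\varphi\psi)\le\sigma_0+\sigma_1$. Now take the infimum over these pairs. The argument includes the case where either invariant is $-\infty$. ∎

The next lemma is needed only for Corollary B.

**Lemma 4.** *A class $\zeta$ is eternal if and only if $c(\zeta;\mathrm{id})=-\infty$.*

*Proof.* The map $\lim\mathrm{HF}\to\mathrm{SH}$ factors through every $\mathrm{HF}(H)$, so an eternal class lies in every $I(g)$.

Conversely, suppose $c(\zeta;\mathrm{id})=-\infty$. Choose regular Hamiltonians $L_n$ extending the Reeb isotopies $R_{\sigma_nt}$, where $\sigma_n\downarrow-\infty$, and connect them by linear homotopies. The preimages of $\zeta$ in the $\mathrm{HF}(L_n)$ form an inverse system of non-empty finite-dimensional affine spaces. Images in such a system stabilize, so there is a compatible sequence $(x_n)$ of preimages.

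For any Hamiltonian $H$, let $x_H\in \mathrm{HF}(H)$ be the image of $x_n$ under the linear homotopy, for $n$ large. It does not depend on $n$, because monotone families with given ends form a convex set.

Given a continuation datum $(H_s)$, choose $n$ so that the slope of $L_n$ is at most that of every $H_s$. Go linearly from $L_n$ to $H_{s_0}$, and then follow the rest of the datum. As $s_0$ varies, this is a homotopy of continuation data. So the datum sends $x_{H_{+\infty}}$ to $x_{H_{-\infty}}$. Thus $(x_H)$ is an element of $\lim\mathrm{HF}$ mapping to $\zeta$. ∎

**Proof of Corollary B.** Part 1 follows from Lemma 4 and Theorem A with $\varphi=\psi=\mathrm{id}$.

Theorem A also gives $c(1;\mathrm{id})\le2c(1;\mathrm{id})$. So either $1$ is eternal or $c(1;\mathrm{id})\ge0$.

If $g$ is represented by a negative path, then $I(g)\subset I(R_{-\epsilon})$ for some $\epsilon>0$. Hence $1\in I(g)$ forces $c(1;\mathrm{id})<0$, and $1$ is eternal. Conversely, eternal classes lie in every $I(g)$. This proves part 2.

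If $1$ is not eternal, Theorem A gives $\gamma(\varphi)\ge c(1;\mathrm{id})\ge0$ and $\gamma(\varphi\psi)\le\gamma(\varphi)+\gamma(\psi)$. This proves part 3. ∎

## 6. Proof of Lemma 1

Estimates of this kind are already needed to define $\mathrm{HF}$; see [MU, BC]. We include a proof for completeness. The method, monotonicity for the graph together with an estimate on loops, follows Groman [G].

Give $W$ the metric $|v|^2=\omega(v,Jv)/r$, and give $\Sigma$ a conformal metric that is cylindrical on the ends and necks. The metric on $W$, the structure $J$ and the vector fields $X_K$ are dilation invariant at infinity. So $W$ is complete, with bounded curvature and positive injectivity radius, and $J$, $X_K$ and their derivatives are bounded. Moreover,
$$E(u)=\tfrac12\int_\Sigma r(u)\,|du-X_K|^2,\qquad \inf_W r>0.$$

We use the monotonicity lemma [Si, Proposition 4.3.1] in the following form. It requires taming forms only on small balls, where constant forms in normal coordinates suffice.

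> Let $M$ be a complete Riemannian manifold with bounded curvature and positive injectivity radius. Let $\tilde J$ be an almost complex structure with $\tilde J$ and $\nabla \tilde J$ bounded. There are $\delta\in(0,1)$ and $\hbar>0$, depending only on these bounds, with the following property. Every non-constant compact connected $\tilde J$-curve through a point $q$, with boundary outside $B(q,\delta)$, has area at least $\hbar$ in $B(q,\delta)$.

**(a) The oscillation of $\log r\circ u$ on unit balls is uniformly bounded.** The graph of $u$ in $\Sigma\times W$ is holomorphic for
$$\tilde J(w,v)=\big(jw,\ J(v-X_K(w))+X_K(jw)\big),$$
where $j$ is the complex structure of $\Sigma$. With the product metric, $\tilde J$ satisfies the hypotheses above. The area of the graph over a ball $B(z,2)\subset\Sigma$ is at most
$$\int_{B(z,2)}\big(1+|X_K|^2+|du-X_K|^2\big)\le A,$$
where $A$ depends only on $E_0$ and the bounds above.

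By monotonicity, the graph over $B(z,1)$ contains at most $A/\hbar$ points at mutual distance at least $2\delta$. It is therefore covered by at most $A/\hbar$ balls of radius $2\delta$. Being connected, it has diameter at most $4\delta A/\hbar$. Since $|d\log r|$ is bounded, (a) follows.

**(b) Loops at infinity are uniformly far from being orbits.** Let $H$ be the Hamiltonian on an end or neck, with non-degenerate slope $h$. Choose $r_1$ so that $H=rh$ and $J$ is dilation invariant on $\{r\ge r_1\}$. We claim that there is $\epsilon>0$ with
$$\int_0^1|\dot x-X_{H_t}(x)|^2\,dt\ge\epsilon\qquad\text{for every loop }x\text{ in }\{r\ge r_1\}.$$

Otherwise, take loops $x_n$ for which the integral tends to $0$. View them in the symplectization, with its dilation-invariant metric, and dilate them so that $r(x_n(0))=1$. Their derivatives are bounded in $L^2$. By Arzelà–Ascoli, a subsequence converges uniformly, and the limit is a 1-periodic orbit of $rh$. This contradicts non-degeneracy.

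**(c) Conclusion.** Consider a piece $[s_0,s_0+1]\times\mathbb R/\mathbb Z$ of an end or neck on which $K=H_t\,dt$. Some circle in it satisfies
$$\int_0^1 r(u)\,|\partial_tu-X_{H_t}|^2\,dt\le E_0.$$
By (b), this circle contains a point where $r(u)\le\max(r_1,E_0/\epsilon)$.

Every point of $\Sigma$ lies within a fixed distance of such a piece. So (a) bounds $r\circ u$ on all of $\Sigma$. The constants are uniform over compact families and do not involve the lengths of the necks. ∎
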